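# Flavonic dark matter from a gauged $\mathcal Z_9$ flavour symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial flavon of a discrete Froggatt–Nielsen symmetry can be the dark matter, but the known construction needs a flavon charge of order $\tilde N\ge 67$. We lower this order to nine. We present a renormalizable model with an anomaly-free $\mathcal Z_9$ symmetry which reproduces the fermion masses and mixing, including those of neutrinos. No field in it has a flavour charge larger than its mass dimension. As a result, the accidental $U(1)$ is first broken at dimension nine, the highest that $\mathcal Z_9$ permits. The dark matter density then fixes the axial flavon mass at or below a few keV, and the flavour scale at several times $10^{11}$ GeV. The same scale gives the observed size of neutrino masses. Under stated assumptions on Planck-suppressed operators, on misalignment and on the electron coupling, every order below nine is excluded.

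## 1 Introduction

The standard model (SM) accommodates Yukawa couplings that span more than five orders of magnitude without explaining them, and it contains no dark matter particle. Froggatt and Nielsen (FN) addressed the first problem by writing the Yukawa couplings as powers of $\epsilon=\langle\chi\rangle/\Lambda$, where $\chi$ is a singlet flavon charged under a flavour symmetry [1].

Abbas, Adhikari and Chun observed that a discrete flavour symmetry can address the second problem as well [2]. Their proposal, flavonic dark matter, is a central result of the review [3]. If the charge of $\chi$ has order $\tilde N$, the symmetry allows the potential

$$
V=-\lambda\,\frac{\chi^{\tilde N}}{M_*^{\tilde N-4}}+{\rm H.c.},\tag{1}
$$

and oscillations of the phase of $\chi$ behave as cold dark matter. References [2,3] take $M_*=\Lambda$ and $\epsilon=0.225$. They find that stability requires $\tilde N>53$ and that photon line searches require $\tilde N\ge67$. Their main example is $\mathcal Z_8\times\mathcal Z_{22}$, with $\tilde N=88$. Its colour anomaly coefficient is 28, so it cannot be gauged with the SM fermions alone.

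In this paper we establish three results.

1. There is a renormalizable FN model with an anomaly-free $\mathcal Z_9$ symmetry in which no operator of dimension below nine breaks the accidental $U(1)$. The model reproduces the fermion masses and mixing. It extends to every $\tilde N\ge9$.
2. With $M_*=M_P=1.22\times10^{19}$ GeV, its axial flavon has the observed dark matter density for
$$
m_a\simeq2.3\ {\rm keV}\;|\lambda|^{4/15}a_0^{-28/15},\qquad v_F\simeq7.9\times10^{11}\ {\rm GeV}\;|\lambda|^{-1/15}a_0^{-8/15}.\tag{2}
$$
Here $v_F=\sqrt2\langle\chi\rangle$, and $a_0$ measures the initial misalignment.
3. For $|\lambda|\ge1$ and $a_0\le\pi$, a flavon that generates the electron mass decays too quickly if $\tilde N\le8$, unless its photon amplitude is tuned.

The first result is algebraic. The other two depend on the size of the Planck-suppressed operator and on the cosmological history, and we display this dependence.

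Section 2 discusses earlier work and the obstacle to a small order. Section 3 presents the model, and section 4 treats dark matter and the lower bound on $\tilde N$. The ultraviolet (UV) completion and the fit are in section 5. We summarize in section 6.

## 2 Flavour symmetries with a light flavon

For a global anomalous $U(1)$, the axial flavon is the QCD axion [4]. Gauged flavour symmetries that protect such an axion were studied recently in [5], and anomaly-free FN models were built in [6]. Nakayama, Takahashi and Yanagida showed that an anomaly-free flavour symmetry can give keV dark matter whose photon coupling comes only from the electron loop [7]. We use this idea below.

Discrete gauge symmetries [8] are a standard way to control the Planck-suppressed breaking of an accidental $U(1)$ [9]. Fujisawa et al. used them to predict the mass of majoron dark matter [10]. The majoron does not generate the charged-fermion hierarchies, and it can be protected by $\mathcal Z_7$.

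The work closest to ours is that of Greljo, Smolkovič and Valenti [11]. They noted that minimal renormalizable completions of $\mathcal Z_N$ FN models have an accidental $U(1)$, so that equation (1) with Planckian $M_*$ is a floor on the flavon mass. Their $\mathcal Z_4$ and $\mathcal Z_8$ models were studied for a low flavour scale rather than for dark matter.

This floor is not reached automatically. Operators containing fermions can break the $U(1)$ at a dimension below $\tilde N$, and heavy loops transmit the breaking to the potential [12]. We now show how restrictive this is.

Let $X$ be the accidental charge, with $X(\chi)=1$, and write all fermions as left-handed Weyl fields. Let $n^f_{ij}$ be the $X$ charge of a Yukawa monomial such as $Q_iu^c_jH$. Suppose that $\tilde N\ge9$ and that no operator of dimension below $\tilde N$ breaks $X$. Then

$$
|n^f_{ij}|\le4,\qquad |n^u_{ij}+n^d_{kl}|\le6 .\tag{3}
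$$

To see the first inequality, assume $|n|\ge5$. The distance from $n$ to the nearest nonzero multiple of $\tilde N$ is at most $\max(\tilde N-5,\tilde N/2)<\tilde N-4$. Multiplying the monomial by that many factors of $\chi$ or $\chi^\dagger$ gives an allowed $X$-breaking operator of dimension below $\tilde N$.

For the second, consider $(Q_iu^c_j)(Q_kd^c_l)$, which has dimension six and charge $n^u_{ij}+n^d_{kl}$. By the first inequality this charge is at most 8 in magnitude. If it is 7 or 8, at most $\tilde N-7$ flavons complete it to an allowed $X$-breaking operator, again of dimension below $\tilde N$.

Both the $\mathcal Z_2\times\mathcal Z_5$ and the $\mathcal Z_8\times\mathcal Z_{22}$ textures of [3] violate (3). For generic coefficients and quark exponents of one sign, (3) gives $\epsilon^6\lesssim y_uy_d\simeq2\times10^{-11}$. We are therefore led to $\epsilon\simeq0.02$ and to exponents no larger than three.

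## 3 A model based on the $\mathcal Z_9$ flavour symmetry

The fields are listed in table 1 with integer charges $x=2X$. The $\mathcal Z_9$ generator acts as $\omega^x$, where $\omega=e^{2\pi i/9}$. We impose only the SM gauge group and $\mathcal Z_9$.

| Field | SM representation | $x$ of chiral fields | $x$ of messengers |
|---|---|---|---|
| $Q$ | $(3,2,\frac16)$ | $3,3,1$ | $1,1$ |
| $u^c$ | $(\bar3,1,-\frac23)$ | $3,1,-1$ | $1,-1,-1$ |
| $d^c$ | $(\bar3,1,\frac13)$ | $3,3,1$ | $1,1,-1,-1,-1$ |
| $L$ | $(1,2,-\frac12)$ | $-3,-3,-3$ | $-1,-1,-1$ |
| $e^c$ | $(1,1,1)$ | $-3,-1,1$ | $-1,1,1$ |
| $G$ | $(8,1,0)$ | $-1$ (four fields) | |
| $\Sigma$ | $(1,3,0)$ | $-1$ (three fields) | |
| $N$ | $(1,1,0)$ | $1$ (five fields) | |
| $S$ | $(1,1,0)$ | $-3$ (two fields) | |

*Table 1. The fermions of the model. Each messenger has a partner with opposite charges and a mass of order $\Lambda$. The scalars are the Higgs doublet $H$, with $x=0$, and the flavon $\chi$, with $x=2$.*

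We write $w=\langle\chi\rangle=v_F/\sqrt2$ and $\epsilon=w/\Lambda$. The fields $G,\Sigma,N,S$ get masses of order $w$ from the couplings $\chi GG$, $\chi\Sigma\Sigma$, $\chi^\dagger NN$ and $\chi NS$. As in other high-scale models, the scalar mass parameters are taken as inputs.

### 3.1 Anomaly cancellation

The messengers are vector-like and do not contribute. For $(Q,u^c,d^c,L,e^c)$, the family sums of $x$ are $(7,3,7,-9,-3)$ and those of $x^2$ are $(19,11,19,27,11)$. The mixed anomalies are proportional to

$$
\begin{aligned}
SU(3)^2\,x:&\quad 2\cdot7+3+7-6\cdot4=0,\\
SU(2)^2\,x:&\quad 3\cdot7-9-4\cdot3=0,\\
Y^2x:&\quad 7+8\cdot3+2\cdot7-3\cdot9-6\cdot3=0,\\
Y\,x^2:&\quad 19-2\cdot11+19-27+11=0 .
\end{aligned}\tag{4}
$$

The last terms of the first two lines come from $G$ and $\Sigma$. These coefficients vanish exactly, not only modulo nine. Hence the accidental $U(1)$ has neither a colour nor an electromagnetic anomaly.

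The remaining two sums are

$$
\begin{aligned}
\textstyle\sum x&=42+9+21-18-3-32-9+5-6=9,\\
\textstyle\sum x^3&=330+81+165-162-27-32-9+5-54=297 .
\end{aligned}\tag{5}
$$

Add three pairs of SM singlets with charges $(-3,-6)$, $(-3,-6)$ and $(4,5)$. They contribute $-9$ and $-297$, so all local anomalies of $U(1)_x$ now cancel. The number of $SU(2)$ doublets is even, and $SU(3)\times SU(2)\times U(1)^2$ has no other global anomaly [13]. The subgroup $\mathcal Z_9$ is therefore anomaly-free.

Each added pair has a $\mathcal Z_9$-invariant mass term. It can be given a Planckian mass and removed without changing the $\mathcal Z_9$ anomaly. Thus the spectrum of table 1 can itself be gauged.

For any other order $\tilde N\ge9$, take 32 fields $N$ and 14 fields $S$. The sums (5) become $10+32-42=0$ and $346+32-378=0$. One may then gauge the group generated by $e^{i\pi x/\tilde N}$, which is $\mathcal Z_{\tilde N}$ up to fermion parity. The arguments below carry over with 9 replaced by $\tilde N$.

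### 3.2 Protection of the accidental symmetry

Every fermion has dimension $3/2$ and $|x|\le3$. The flavon has dimension one and $x=2$. The Higgs field, gauge fields and derivatives are neutral. Any local operator $\mathcal O$ of dimension $d$ therefore satisfies

$$
|x(\mathcal O)|\le2d .\tag{6}
$$

A Lorentz-invariant operator contains an even number of fermions, so $x(\mathcal O)$ is even. Invariance under $\mathcal Z_9$ makes it a multiple of 9, and hence of 18. If it is nonzero, equation (6) gives $d\ge9$.

**Every allowed operator of dimension at most eight thus conserves $U(1)_x$.** No $\mathcal Z_9$ model can do better, because $\chi^9$ is always allowed.

This protection survives the heavy thresholds. Every $x$-breaking effect carries a factor $M_P^{-k}$ with $k\ge5$. Integrating out the messengers produces $x$-breaking operators of the form $\Lambda^{k+4-d}M_P^{-k}\mathcal O_d$. The remaining fields still obey (6), so $d\ge9$. The largest remaining scale is $w$, and such an operator contributes to the potential at most at the order

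$$
\frac{w^9}{M_P^5}\left(\frac{\Lambda}{M_P}\right)^{k-5}\left(\frac w\Lambda\right)^{d-9}.\tag{7}
$$

Neither bracket exceeds one. Loops therefore renormalize $\lambda$ but give no parametrically larger term. Higher harmonics need $k\ge10$ and are negligible. By (4), QCD generates no potential. The flavon potential is thus equation (1) with $M_*=M_P$, where $\lambda$ is defined at the scale $v_F$.

### 3.3 The mass matrices

In section 5 we show that the messengers generate

$$
Y^u\sim\begin{pmatrix}\epsilon^3&\epsilon^2&\epsilon\\ \epsilon^3&\epsilon^2&\epsilon\\ \epsilon^2&\epsilon&1\end{pmatrix},\quad
Y^d\sim\begin{pmatrix}\epsilon^3&\epsilon^3&\epsilon^2\\ \epsilon^3&\epsilon^3&\epsilon^2\\ \epsilon^2&\epsilon^2&\epsilon\end{pmatrix},\quad
Y^e\sim\begin{pmatrix}\epsilon^3&\epsilon^2&\epsilon\\ \epsilon^3&\epsilon^2&\epsilon\\ \epsilon^3&\epsilon^2&\epsilon\end{pmatrix}.\tag{8}
$$

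The quark entries contain powers of $\chi^\dagger$, and the lepton entries powers of $\chi$. The masses and mixing scale as

$$
\begin{gathered}
\{y_t,y_c,y_u\}\sim\{1,\epsilon^2,\epsilon^3\},\qquad
\{y_b,y_s,y_d\}\sim\{\epsilon,\epsilon^3,\epsilon^3\},\qquad
\{y_\tau,y_\mu,y_e\}\sim\{\epsilon,\epsilon^2,\epsilon^3\},\\
|V_{us}|\sim1,\qquad |V_{cb}|\sim|V_{ub}|\sim\epsilon .
\end{gathered}\tag{9}
$$

The Cabibbo angle and $m_d/m_s$ are not parametrically small. They arise from products of factors of about two. The three lepton doublets have equal charges, so large leptonic mixing is expected.

## 4 The axial flavon as dark matter

### 4.1 Mass and symmetry-breaking scale

We keep $\tilde N$ general. Substituting $\chi=w\,e^{ia/v_F}$ in equation (1) gives

$$
m_a^2=|\lambda|\,\tilde N^2\,\frac{w^{\tilde N-2}}{M_P^{\tilde N-4}} .\tag{10}
$$

As in [2], the symmetry is broken before inflation and the field starts to oscillate during radiation domination. Its initial amplitude is $\varphi_0=a_0v_F/\tilde N$. We absorb anharmonic corrections into $a_0$, which then exceeds the true initial angle. For instance, $a_0=3$ corresponds to about two radians.

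The solution of $\ddot a+3H\dot a+m_a^2a=0$ is

$$
a=\varphi_0\,\Gamma(\tfrac54)\,(2/m_at)^{1/4}J_{1/4}(m_at).
$$

At late times its energy density is $\rho_a=\sqrt2\,\Gamma(\frac54)^2m_a^2\varphi_0^2/[\pi(m_at)^{3/2}]$. We use $1/2t=(\pi^2g_*/90)^{1/2}T^2/\bar M$ and $s=2\pi^2g_*T^3/45$, with $\bar M=2.435\times10^{18}$ GeV. The conserved ratio is

$$
\frac{\rho_a}{s}=\frac{\Gamma(\frac54)^2}{\pi}\left(\frac{90}{\pi^2g_*}\right)^{1/4}\frac{m_a^{1/2}\varphi_0^2}{\bar M^{3/2}} .\tag{11}
$$

For $g_*=106.75$, the observed value $\rho/s=0.437$ eV [14] requires

$$
m_a\varphi_0^4=K,\qquad K=1.38\times10^{38}\ {\rm GeV}^5 .\tag{12}
$$

This agrees with the standard result used in [10]. It is about 40 times the coefficient used in [3]. Combining (10) and (12), we obtain

$$
\left(\frac w{M_P}\right)^{\tilde N+6}=\left(\frac{K}{4M_P^5}\right)^2\frac{\tilde N^6}{a_0^8|\lambda|},\qquad
m_a\propto|\lambda|^{\frac4{\tilde N+6}}\,a_0^{-\frac{4(\tilde N-2)}{\tilde N+6}} .\tag{13}
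$$

For $\tilde N=9$ this is equation (2). Neighbouring orders are shown in table 2.

| $\tilde N$ | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|
| $v_F$ (GeV) | $5.3\times10^{10}$ | $2.3\times10^{11}$ | $7.9\times10^{11}$ | $2.4\times10^{12}$ | $6.2\times10^{12}$ |
| $m_a$ | 44 MeV | 220 keV | 2.3 keV | 44 eV | 1.4 eV |

*Table 2. The dark matter solution for $|\lambda|=a_0=1$.*

### 4.2 Constraints on the $\mathcal Z_9$ model

We take $|\lambda|=1$, $a_0=3$ and a reheating temperature $T_R=10^6$ GeV. Then

$$
m_a\simeq0.29\ {\rm keV},\qquad v_F\simeq4.4\times10^{11}\ {\rm GeV}.\tag{14}
$$

**Decays.** The electron mass has the phase $e^{iC_ea/v_F}$, with $|C_e|=3$ up to $O(\epsilon^2)$. Since the anomalies vanish, the photon coupling is dominated by the electron loop. For $m_a\ll m_e$ the width is [7]

$$
\Gamma_{\gamma\gamma}=\frac{\alpha^2C_e^2\,m_a^7}{9216\,\pi^3\,m_e^4\,v_F^2}.\tag{15}
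$$

At the point (14) this gives $\tau_{\gamma\gamma}\simeq3\times10^{40}$ s, far beyond line searches. The neutrino masses also carry three units of the flavon phase, so $\Gamma_{\nu\nu}=9m_a\sum_im_i^2/(16\pi v_F^2)$. This is the main channel, with a lifetime near $10^{27}$ s.

**Stars and flavour violation.** The electron coupling is $3m_e/v_F\simeq3.5\times10^{-15}$, well below the red-giant limit of $1.6\times10^{-13}$ [15]. The decay $K^+\to\pi^+a$ requires $v_F\gtrsim7\times10^{11}|C_{sd}|$ GeV [3], where $C_{sd}$ is the off-diagonal charge in the mass basis.

The first two families have equal charges in both $Q$ and $d^c$. Hence $C_{sd}$ arises only through the third family or the messengers, and is of order $10^{-2}$ for the parameters of section 5. The bound is comfortably met. The decay $\mu\to ea$ probes $v_F$ only up to about $10^{10}$ GeV, even for a unit coupling [16].

**Thermal production.** The colour anomaly cancels between the quarks and the heavy octets. In the hot plasma the quarks are effectively massless, and the octet contribution remains. It acts as an axion–gluon coupling with decay constant $f=v_F/A$, where $A=12$. The leading-order yield is [17]

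$$
\frac{n_a}{s}=18.6\,g_s^6\ln\frac{1.501}{g_s}\left(\frac{10^{10}\,{\rm GeV}}f\right)^2\frac{T_R}{10^{10}\,{\rm GeV}} .\tag{16}
$$

Define $T_*=8.4\times10^5\,{\rm GeV}\,(m_a/{\rm keV})^{1/2}$, the temperature at which $H=m_a$. Equation (11) assumes $T_R\gtrsim T_*$. With $g_s\simeq0.81$ and equation (12), the thermal fraction of the dark matter is

$$
r\simeq5\times10^{-3}\left(\frac{m_a}{\rm keV}\right)^2\left(\frac{a_0A}{\tilde N}\right)^2\frac{T_R}{T_*}.\tag{17}
$$

At the point (14), $T_R=2.2\,T_*$ and $r\simeq0.016$. For comparison, Lyman-$\alpha$ analyses allow admixtures of 10–16% for thermal relics of 0.7–1 keV [18]. Our component is warmer but much smaller. We have not performed a dedicated structure-formation analysis, and the leading-order rate is uncertain by a factor of a few.

At fixed $T_R/T_*$, the fraction scales as $|\lambda|^{8/15}a_0^{-26/15}$. It reaches about 10% for $a_0=|\lambda|=1$.

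**Inflation.** Fluctuations of $a$ give an isocurvature amplitude of about $H_I/(\pi\varphi_0)$. The limit of $9\times10^{-6}$ [14] is met for $H_I\lesssim10^6$ GeV. With perturbative reheating, the highest temperature is then of order $(H_I\bar MT_R^2)^{1/4}\sim10^9$ GeV. The symmetry is not restored, and neither defects nor heavy fermions are produced after inflation.

### 4.3 Orders below nine

Consider any finite Abelian flavour group with one elementary singlet flavon. The order of the group is at least $\tilde N$, and $\chi^{\tilde N}$ is allowed. We make three assumptions.

- **(a)** The potential is at least as large as the Planckian one, $|\lambda|\ge1$. This includes the choice $M_*=\Lambda$ of [2,3].
- **(b)** The dark matter arises from misalignment as in (11), with $a_0\le\pi$.
- **(c)** The electron mass carries at least one net power of the flavon, $|C_e|\ge1$. Any anomalous photon coupling is not tuned to cancel the electron loop.

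For $\tilde N\le4$ the operator (1) is unsuppressed, and there is no light state.

For $\tilde N=5,6,7$, equation (13) gives $m_a>7$ MeV. The channel $a\to e^+e^-$ is open, with width $C_e^2m_e^2m_a/(8\pi v_F^2)$ far from threshold. The longest lifetime occurs for $\tilde N=7$, $|\lambda|=1$ and $a_0=\pi$, where $m_a=7.5$ MeV and $v_F=2.6\times10^{10}$ GeV. It is only $6\times10^6$ s.

For $\tilde N=8$, equations (13) and (15) give

$$
m_a\simeq31\ {\rm keV}\,|\lambda|^{2/7}\left(\frac{\pi}{a_0}\right)^{12/7},\qquad
\tau_{\gamma\gamma}\lesssim1.3\times10^{26}\ {\rm s}\;\frac{|\lambda|^{-15/7}}{C_e^2}\left(\frac{a_0}\pi\right)^{76/7}.\tag{18}
$$

Higher orders in $m_a/m_e$ only increase the width below $2m_e$. Above $2m_e$ the decay to electrons excludes the model. Between 30 keV and $2m_e$, NuSTAR and INTEGRAL/SPI require $\tau_{\gamma\gamma}>10^{27}$ s [19], which contradicts (18).

**Assumptions (a)–(c) therefore imply $\tilde N\ge9$.** The point (14) satisfies all three and attains the bound.

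A second argument applies when the quark mass determinant carries $A\ge8$ net powers of the flavon, as it does here and in the examples of [3]. For $\tilde N=8$ and $T_R\ge T_*$, equation (16) gives

$$
r\gtrsim2\times10^2\,(A/8)^2\,|\lambda|^{4/7}a_0^{-10/7},
$$

until the flavon thermalizes, by which point it is already overproduced. This exceeds one even for $|\lambda|=10^{-2}$ with $a_0\le\pi$, or for $a_0=10$ with $|\lambda|\ge1$. Such models are excluded without assumption (c).

The threshold does depend on the normalization of $\lambda$. A unit coefficient in terms of the reduced Planck mass means $|\lambda|\simeq3\times10^3$ for $\tilde N=9$, and the thermal fraction is then too large. The $\tilde N=10$ model of section 3.1 takes its place, with $m_a\simeq0.5$ keV and $r\simeq4\times10^{-3}$ for $a_0=1$ and $T_R=2T_*$.

## 5 The UV completion

We now derive the textures (8), using messenger chains of the standard type [1,20]. Let $f^{(k)}$ collect all fields of one SM representation with charge $x=k$, and let $\bar f^{(-k)}$ be the messenger partners. By section 3.2, the most general renormalizable mass terms are

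$$
-\mathcal L\supset\sum_k\bar f^{(-k)}\left(\Lambda_kf^{(k)}+\chi^\dagger A_kf^{(k+2)}+\chi B_kf^{(k-2)}\right)+{\rm H.c.}\tag{19}
$$

The only Higgs couplings without a barred field are

$$
-\mathcal L\supset Q^{(1)}y^uu^{c(-1)}H+Q^{(1)}y^dd^{c(-1)}H^\dagger+L^{(-1)}y^ee^{c(1)}H^\dagger+L^{(-1)}y^\nu NH+{\rm H.c.}\tag{20}
$$

Each charged multiplet in (20) has three components. The barred fields are entirely heavy, so their Higgs couplings do not enter the light Yukawa matrices at tree level.

The light fermions are the solutions on which every bracket in (19) vanishes. Choose a basis in which $\Lambda_k$ acts only on the messengers $f'^{(k)}$, and is invertible there. The condition reads

$$
f'^{(k)}=-w\,\Lambda_k^{-1}\left(A_kf^{(k+2)}+B_kf^{(k-2)}\right).\tag{21}
$$

Each iteration changes the charge by two and costs a factor $\epsilon$, and the series converges for small $\epsilon$. A light field of charge $x_i$ therefore has a component of order $\epsilon^{|x_i-k|/2}$ at charge $k$. Canonical normalization preserves this pattern, by the triangle inequality. Substitution in (20) gives $Y_{ij}\sim\epsilon^{|x_i+x_j|/2}$, which is equation (8).

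For an explicit fit, give each family its own chain and keep only the links directed towards the Higgs vertex. Let $\rho$ and $\rho'$ be the successive values of (coupling)$\,\times\,w/$(messenger mass) along a chain. The light field reaches the Higgs vertex with amplitude

$$
z=\frac{\rho}{\sqrt{1+\rho^2}}\qquad\text{or}\qquad z=\frac{\rho\rho'}{\sqrt{1+\rho^2+\rho^2\rho'^2}}
$$

for one or two links, and $z=1$ if there is no link. Then $Y^u_{ij}=z^Q_i\,y^u_{ij}\,z^u_j$ at tree level, and similarly in the other sectors. We set $\epsilon=0.02$ and choose the links of table 3.

| Field | links of families 1; 2; 3 | $z_1,z_2,z_3$ |
|---|---|---|
| $Q$ | $\epsilon/2$; $2\epsilon$; none | $0.01,\ 0.04,\ 1$ |
| $u^c$ | $(\epsilon,\epsilon)$; $2\epsilon$; none | $4\times10^{-4},\ 0.04,\ 1$ |
| $d^c$ | $(\epsilon,2\epsilon)$; $(2\epsilon,2\epsilon)$; $\epsilon/2$ | $8\times10^{-4},\ 1.6\times10^{-3},\ 0.01$ |
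| $L$ | $\epsilon$; $\epsilon$; $\epsilon$ | $0.02,\ 0.02,\ 0.02$ |
| $e^c$ | $(\epsilon/2,\epsilon)$; $\epsilon$; none | $2\times10^{-4},\ 0.02,\ 1$ |

*Table 3. A choice of links, all within a factor of two of $\epsilon$.*

The Yukawa eigenvalues at $10^{12}$ GeV are [21]

$$
\begin{aligned}
\{y_u,y_c,y_t\}&=\{3.2\times10^{-6},\ 1.63\times10^{-3},\ 0.49\},\\
\{y_d,y_s,y_b\}&=\{7.1\times10^{-6},\ 1.42\times10^{-4},\ 6.9\times10^{-3}\},\\
\{y_e,y_\mu,y_\tau\}&=\{2.8\times10^{-6},\ 5.9\times10^{-4},\ 1.0\times10^{-2}\}.
\end{aligned}\tag{22}
$$

We use $|V_{us}|=0.225$, $|V_{cb}|=0.041$ and $|V_{ub}|=0.0038$. Their running would only rescale the small mixing entries by about 10%.

Take $Y^u$ and $Y^e$ diagonal and $Y^d=V^*{\rm diag}(y_d,y_s,y_b)$, and divide by the factors $z$. This reproduces all charged-fermion masses and the full CKM matrix, including its phase, with

$$
y^u={\rm diag}(0.80,1.0,0.49),\quad y^e={\rm diag}(0.70,1.5,0.50),\quad
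|y^d|=\begin{pmatrix}0.86&2.0&0.26\\0.05&2.2&0.70\\10^{-4}&0.004&0.69\end{pmatrix}.\tag{23}
$$

The entries that set the masses and mixing lie between 0.26 and 2.2. The small and vanishing entries reflect our choice of weak basis. Rotations between families $i<j$ by angles of order $z_i/z_j$ make them of order one without changing the masses or the CKM matrix. The estimate of $C_{sd}$ in section 4.2 allows for such rotations, since $z^d_1z^d_2/(z^d_3)^2\simeq0.013$.

For the neutrinos, let the two fields $S$ pair with two of the fields $N$, and give the other three a Majorana mass $w$. With $v=246$ GeV and the scale (14), the seesaw formula gives

$$
\mathcal M_\nu=-\frac{\epsilon^2v^2}{2w}\,y^\nu y^{\nu T}\simeq-0.04\ {\rm eV}\;y^\nu y^{\nu T}.\tag{24}
$$

The choice $y^\nu=iU^*{\rm diag}\big(\sqrt{m_i/0.04\,{\rm eV}}\big)$ reproduces any leptonic mixing matrix $U$. For normal ordering, the two largest singular values of $y^\nu$ are about 1.1 and 0.5. The scale fixed by dark matter thus gives the neutrino masses without a further small parameter.

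Finally, we check that the gauge couplings stay perturbative up to $M_P$. The fields $G$ and $\Sigma$ shift the one-loop coefficients $(b_3,b_2,b_Y)$ by $(8,4,0)$, and the messengers shift them by $(8,6,14)$. The SM alone gives $\alpha_i^{-1}(M_P)\simeq(53,49,55)$. Each threshold $M$ lowers these values by $\Delta b_i\ln(M_P/M)/2\pi$. For thresholds at $10^{11}$ GeV and $5\times10^{12}$ GeV, corresponding to flavon couplings near 0.3, we find

$$
(\alpha_3^{-1},\alpha_2^{-1},\alpha_Y^{-1})(M_P)\simeq(10,\,23,\,22).\tag{25}
$$

## 6 Summary

Flavonic dark matter does not require a large discrete symmetry. We have lowered the order of the flavon charge from $\tilde N\ge67$ to $\tilde N=9$, in a model that is renormalizable and can be gauged. The essential condition is that no field has a flavour charge larger than its mass dimension. It controls all Planck-suppressed operators at once, including those containing fermions.

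The model has a dark matter mass at or below a few keV and a flavour scale of several times $10^{11}$ GeV. It gives the observed size of neutrino masses and a small warm dark matter component. Its photon coupling is strongly suppressed, in contrast to the prediction of [2,3]. It requires heavy octets, triplets and singlets, and a reheating temperature near $10^6$ GeV. It does not solve the strong CP problem.

Under the assumptions of section 4.3, nine is the smallest possible order. If the Planck-suppressed operator is a few thousand times larger, the same construction works with order ten.
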